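\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\def\kk{\Bbbk}
\def\1{\mathbf 1}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\form#1#2{\langle#1\,|\,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Invariant bilinear forms on an arbitrary vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Frenkel, Huang and Lepowsky \cite{fhl} proved that invariant bilinear
forms on a vertex operator algebra $A$ are symmetric, and Li \cite{li}
identified the space of these forms with the dual of $A_0/D^*A_1$, where
$D^*=L_1$. Scheithauer \cite{sch} removed the finiteness conditions.
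Roitman \cite[\S3]{ro} proved the theorem for every $\Z$-graded vertex
algebra in characteristic 0 with an action of $sl_2$ in which $D^*$ is
locally nilpotent. For gradings bounded from below, Li and Mu \cite{lm}
obtained a version in odd characteristic, and Griffin \cite{gr} extended
their constructions to any base ring. All these results start from a
grading and an action of $sl_2$, and concern forms compatible with both.

Here we remove these hypotheses. Let $A$ be any vertex algebra over any
commutative ring. To speak of invariance one needs a rule
$a(m)\mapsto a(m)^*$ for the adjoints. We call such a rule an
\emph{inversion}. Every non-degenerate form for which the adjoints of
fields are finite combinations of fields determines one. Our main result,
Theorem~\ref{thm:main}, says that for every inversion the invariant forms
with values in a module $V$ correspond bijectively to the linear maps from
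$$
Q(A)=A\big/\operatorname{Span}\{a(m)^*\1\mid a\in A,\ m\ge0\}
$$
to $V$, and that transposition of forms is induced by
$a\mapsto a(-1)^*\1$.

If $A$ has an $sl_2$-structure, then $Q(A)$ is the largest integrable
quotient of the $sl_2$-module $A$, and transposition is the action of the
Weyl element (Theorem~\ref{thm:sl2}). The $sl_2$-invariant part of this
statement is the theorem of Li and Roitman, now over any ring and with no
bound on the grading. In characteristic 0 the full answer is
$$
Q(A)\cong\bigoplus_{d\ge0}\,(A_d/D^*A_{d+1})\otimes W_d,
$$
where $W_d$ is the irreducible module of dimension $2d+1$. The classical
theorem describes the summand $d=0$, and all forms are symmetric exactly
when the other summands vanish. They need not vanish: we construct a simple
vertex algebra with an $sl_2$-structure and a non-degenerate
\emph{skew-symmetric} form satisfying the invariance identity of
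\cite{fhl}.

We also prove a converse to Roitman's theorem (Theorem~\ref{thm:conv}).
Under natural conditions a non-degenerate form on a graded vertex algebra
produces the action of $sl_2$, and the local nilpotence of $D^*$ comes with
it.

\section{Definitions and notations}\label{sec:defs}
Throughout, $\kk$ is a commutative ring, $V$ is a $\kk$-module, and linear
means $\kk$-linear. In formal series, $(z+x)^n$ is expanded in non-negative
powers of the second summand.

\subsection{Vertex algebras}
A vertex algebra \cite{bor} is a $\kk$-module $A$ with an element $\1$ and
a bilinear map
$(a,b)\mapsto Y(a,z)b=\sum_n a(n)b\,z^{-n-1}\in A((z))$ such that
$Y(\1,z)=\mathrm{id}$, \ $Y(a,z)\1\in a+zA[[z]]$, and the Jacobi identity
holds. Set $D^{(n)}a=a(-n-1)\1$, \ $D=D^{(1)}$ and
$e^{zD}=\sum_{n\ge0}z^nD^{(n)}$. We use the following standard consequences
of the axioms, which hold over any $\kk$; see \cite{fhl,gr,lm}. We have
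$e^{xD}e^{zD}=e^{(x+z)D}$ and
\begin{equation}\label{fl:D}
e^{xD}Y(a,z)e^{-xD}=Y(e^{xD}a,z)=Y(a,z+x),\qquad
Y(a,z)b=e^{zD}Y(b,-z)a.
\end{equation}
If $N\ge0$ and $a(n)b=0$ for $n\ge N$, then for any $c\in A$ the series
$$
T(z,w)=(z-w)^NY(a,z)Y(b,w)c=(z-w)^NY(b,w)Y(a,z)c
$$
lies in $A[[z,w]][z^{-1},w^{-1}]$, and
\begin{equation}\label{fl:assoc}
T(w+x,w)=x^N\,Y\big(Y(a,x)b,w\big)c.
\end{equation}

We extend $Y$ linearly over Laurent polynomials. For
$s(z)\in A[z^{\pm1}]$ we have $Y(s(z),z^{-1})\1=e^{D/z}s(z)$, so that
\begin{equation}\label{fl:inj}
Y\big(s(z),z^{-1}\big)=0\quad\text{implies}\quad s(z)=0.
\end{equation}

A \emph{left ideal} is a submodule stable under all $a(n)$. The algebra is
\emph{graded} if $A=\bigoplus_{d\in\Z}A_d$, \ $\1\in A_0$ and
$A_i(n)A_j\subseteq A_{i+j-n-1}$. We then write $c^\delta$ for the operator
acting on $A_d$ by $c^d$. It satisfies
$c^\delta Y(a,z)c^{-\delta}=Y(c^\delta a,cz)$.

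\subsection{The action of $sl_2$}
\begin{Def}\label{dfn:sl2}
An \emph{$sl_2$-structure} on a graded vertex algebra $A$ is a series
$e^{tD^*}=\sum_{n\ge0}t^nD^{*(n)}$ of operators with
$\deg D^{*(n)}=-n$ and $D^{*(0)}=\mathrm{id}$, such that
$e^{tD^*}e^{t'D^*}=e^{(t+t')D^*}$, \ $e^{tD^*}\1=\1$, \
$e^{tD^*}A\subseteq A[t]$ and
\begin{equation}\label{fl:mob}
e^{tD^*}Y(a,x)e^{-tD^*}=
Y\Big(e^{t(1-tx)D^*}(1-tx)^{-2\delta}a,\ \frac x{1-tx}\Big).
\end{equation}
\end{Def}

This is the definition of \cite{lm} without the lower bound on the grading.
Over a field of characteristic 0 it is the one in \cite{ro}: the operator
$D^*=D^{*(1)}$ is locally nilpotent, the operators $D,\delta,D^*$ satisfy
the relations of $sl_2$, and \eqref{fl:mob} is the integrated form of
\begin{equation}\label{fl:inf}
[D^*,Y(a,x)]=Y\big((D^*+2x\delta+x^2D)a,x\big).
\end{equation}
We shall often use that $c^\delta e^{tD^*}c^{-\delta}=e^{(t/c)D^*}$.

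\section{Inversions}\label{sec:inv}
From now on $y$ stands for the series
$$
y=\frac1{w+x}-\frac1w=\frac{-x}{w(w+x)}.
$$
It is $x$ times a unit of $\kk[w^{\pm1}][[x]]$, and it is homogeneous of
total degree $-1$ in $w,x$.

\begin{Def}
An \emph{inversion} of a vertex algebra $A$ is a $\kk[z^{\pm1}]$-linear
automorphism $J(z)$ of $A[z^{\pm1}]$ such that $J(z)\1=\1$ and
\begin{equation}\label{fl:J}
J(w)\,Y(a,x)b=Y\big(J(w+x)a,\,y\big)\,J(w)b
\end{equation}
in $A[w^{\pm1}]((x))$ for all $a,b\in A$. The \emph{adjoint fields} are
$$
Y^*(a,z)=Y\big(J(z)a,z^{-1}\big)=\sum_{m\in\Z}a(m)^*z^{-m-1}.
$$
\end{Def}

The substitution $(w,x)\mapsto(w^{-1},y)$ is an involution of
$A[w^{\pm1}]((x))$ which sends $w+x$ to $(w+x)^{-1}$. Replace $a,b$ in
\eqref{fl:J} by $J(w+x)^{-1}a$, \ $J(w)^{-1}b$ and make this substitution.
It follows that
$$
\tilde J(z)=J(z^{-1})^{-1}
$$
is an inversion too. We call $J$ \emph{involutive} if $\tilde J=J$.

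The basic example is the adjoint of \cite{fhl}. Others appear in
\S\ref{sec:jets}.

\begin{Prop}\label{prop:J0}
If $A$ has an $sl_2$-structure, then $J_0(z)=e^{zD^*}(-z^{-2})^\delta$ is
an involutive inversion, and its adjoint fields satisfy
\begin{equation}\label{fl:shift}
e^{tD^*}Y^*(a,z)=Y^*(a,z-t)\,e^{tD^*}.
\end{equation}
\end{Prop}

\begin{proof}
We have $J_0(z^{-1})J_0(z)=e^{D^*/z}e^{-D^*/z}=\mathrm{id}$. By
\eqref{fl:mob}, with $c=-w^{-2}$,
$$
J_0(w)Y(a,x)b=e^{wD^*}Y(c^\delta a,cx)c^\delta b
=Y\big(e^{(w+x)D^*}(1+x/w)^{-2\delta}c^\delta a,\,y\big)J_0(w)b,
$$
and this is \eqref{fl:J}. Formula \eqref{fl:shift} is \eqref{fl:mob} with
$x=z^{-1}$, because
$e^{t(1-t/z)D^*}(1-t/z)^{-2\delta}J_0(z)=J_0(z-t)$.
\end{proof}

The next lemma does not use \eqref{fl:J}.

\begin{Lem}\label{lem:S}
Let $J(z):A\to A[z^{\pm1}]$ be linear and put
$Y^*(a,z)=Y(J(z)a,z^{-1})$. For $a,b,c\in A$ and $N\gg0$ the series
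$$
S(z,w)=(z-w)^NY^*(a,z)Y^*(b,w)c=(z-w)^NY^*(b,w)Y^*(a,z)c
$$
lies in $A[[z^{-1},w^{-1}]][z,w]$, and
$$
S(w+x,w)=x^N\,Y\big(Y(J(w+x)a,y)J(w)b,\,w^{-1}\big)c.
$$
\end{Lem}

\begin{proof}
Write $J(z)a=\sum z^ia_i$ and $J(z)b=\sum z^jb_j$. Let $T_{ij}$ be the
series $T$ for $a_i,b_j,c$, with a common $N$. Then
$S=(-zw)^N\sum z^iw^j\,T_{ij}(z^{-1},w^{-1})$. For $z=w+x$ we have
$z^{-1}=w^{-1}+y$ and $-zwy=x$, so it remains to apply \eqref{fl:assoc}.
\end{proof}

\section{Invariant bilinear forms}\label{sec:form}
\begin{Def}\label{dfn:form}
A $V$-valued bilinear form on $A$ is \emph{invariant} with respect to an
inversion $J$ if $\form{a(m)b}c=\form b{a(m)^*c}$ for all $a,b,c\in A$ and
$m\in\Z$.
\end{Def}

For $J=J_0$ this is the definition of \cite{fhl,li}. The extra conditions
on $D$ and $D^*$ imposed in \cite{ro,lm} are discussed in
\S\ref{sec:sl2}.

Let us first see that the axioms of an inversion are forced on us. Say that
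a form \emph{admits adjoints} if for every $a\in A$ there are
$a'(z),a''(z)\in A[z^{\pm1}]$ such that, for all $b,c\in A$,
$$
\form{Y(a,z)b}c=\form b{Y(a'(z),z^{-1})c},\qquad
\form b{Y(a,z)c}=\form{Y(a''(z),z^{-1})b}c.
$$
A form is \emph{non-degenerate} if its left and right radicals are zero.

\begin{Prop}\label{prop:forced}
A non-degenerate form that admits adjoints is invariant with respect to a
unique inversion $J$. We have $J(z)a=a'(z)$ and $\tilde J(z)a=a''(z)$.
\end{Prop}

\begin{proof}
By non-degeneracy and \eqref{fl:inj}, the elements $a'(z)$ and $a''(z)$ are
unique. They define linear maps $J$ and $\tilde J$ fixing $\1$. Taking
adjoints twice gives
$\tilde J(z^{-1})J(z)=J(z)\tilde J(z^{-1})=\mathrm{id}$.

Form $T$ for $a,b,c$ and $S$ for $a,b,c_1$, with the same $N$. Then
$\form{T(z,w)}{c_1}=\form c{S(z,w)}$. The exponents are bounded from below
on the left and from above on the right, so both sides are Laurent
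polynomials. Putting $z=w+x$ we get
$$
\form{Y(Y(a,x)b,w)c}{c_1}=\form c{Y(Y(J(w+x)a,y)J(w)b,w^{-1})c_1}.
$$
Uniqueness of adjoints now gives \eqref{fl:J}.
\end{proof}

For the rest of this section fix an inversion $J$, and set
$$
K=\operatorname{Span}\{a(m)^*\1\mid a\in A,\ m\ge0\},\qquad Q(A)=A/K,
\qquad \sigma a=a(-1)^*\1.
$$

\begin{Thm}\label{thm:main}
Let $A$ be a vertex algebra over a commutative ring, with an inversion $J$.
\begin{enumerate}
\item The rule $f(a)=\form\1a$ is a bijection between the $V$-valued
invariant forms on $A$ and the maps $f\in\Hom(Q(A),V)$. The form
corresponding to $f$ is $\form ab_f=f\big(a(-1)^*b\big)$.
\item The transpose of $\form\cdot\cdot_f$ is invariant with respect to
$\tilde J$, and corresponds to $f\sigma$.
\item If $J$ is involutive, then $\sigma$ induces an involution of $Q(A)$.
The form $\form\cdot\cdot_f$ is symmetric if and only if $f\sigma=f$, and
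skew-symmetric if and only if $f\sigma=-f$.
\end{enumerate}
\end{Thm}

The proof rests on two lemmas. In both, $f:A\to V$ is a linear map with
$f(K)=0$, and $g=f\sigma$.

\begin{Lem}\label{lem:one}
For every $a\in A$ we have
$$
g\big(e^{zD}a\big)=f\big(e^{D/z}J(z)a\big),\qquad
f\big(e^{zD}a\big)=g\big(e^{D/z}\tilde J(z)a\big),
$$
and these series are polynomials in $z$.
\end{Lem}

\begin{proof}
The series $p_a(z)=f(Y^*(a,z)\1)=f(e^{D/z}J(z)a)$ lies in $V((z^{-1}))$.
It has no negative powers of $z$, since $f(K)=0$. So it is a polynomial,
and $p_a(0)=g(a)$. For $b=\1$, formula \eqref{fl:J} reads
$J(w)e^{xD}a=e^{yD}J(w+x)a$. Hence $p_{e^{xD}a}(w)=p_a(w+x)$, and setting
$w=0$ we obtain the first identity.

The second follows from the first on replacing $a$ by $J(z)^{-1}a$ and then
$z$ by $z^{-1}$. Its left side is a power series, and its right side is a
Laurent polynomial by what we have just proved. So both are polynomials.
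\end{proof}

The second lemma is the main step. It shows that the relations $a(m)^*\1=0$
for $m\ge0$ imply all the relations $a(m)^*b=0$ for $m\ge0$.

\begin{Lem}\label{lem:two}
For all $a,b\in A$ the series $f\big(Y(J(z)a,z^{-1})b\big)$ and
$g\big(Y(\tilde J(z)b,z^{-1})a\big)$ are polynomials in $z$ with the same
constant term.
\end{Lem}

\begin{proof}
\emph{Step 1.} Put
$$
F_{a,b}(w,x)=f\big(e^{wD}Y(a,x)b\big),\qquad
G_{a,b}(w,x)=g\big(e^{wD}Y(a,x)b\big).
$$
These series lie in $V[w]((x))$ by Lemma~\ref{lem:one}. We claim that they
lie in $V[w,x^{\pm1}]$. Write $J(z)a=\sum z^ia_i$ and
$J(z)b=\sum z^jb_j$. By Lemma~\ref{lem:one} and \eqref{fl:J},
\begin{equation}\label{fl:FG}
G_{a,b}(w,x)=f\big(e^{D/w}J(w)Y(a,x)b\big)
=\sum_{i,j}(w+x)^iw^j\,F_{a_i,b_j}(w^{-1},y).
\end{equation}
The sum is finite, so there is an $N$ such that every monomial $w^rx^l$
occurring in some $F_{a_i,b_j}$ has $r\ge0$ and $l\ge-N$. Such a monomial
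contributes to \eqref{fl:FG} a homogeneous series of total degree
$i+j-r-l\le i+j+N$. Thus the monomials of $G_{a,b}$ have total degree
bounded from above. Their exponents of $w$ and of $x$ are both bounded from
below, so there are only finitely many of them. By Lemma~\ref{lem:one} the
same argument works with $g,f,\tilde J$ in place of $f,g,J$. This proves
the claim for $F_{a,b}$ as well.

\emph{Step 2.} Write $F_{a,b}[z,w]=F_{a,b}(w,z-w)\in V[z,w,(z-w)^{-1}]$,
and likewise for $G$. Then
$$
F_{a,b}[z,0]=f(Y(a,z)b),\quad G_{a,b}[z,0]=g(Y(a,z)b),\quad
G_{a,b}[z,w]=G_{b,a}[w,z],
$$
the last equality by \eqref{fl:D}. Expansion at $z=w+x$ embeds
$V[z^{\pm1},w^{\pm1},(z-w)^{-1}]$ into $V[w^{\pm1}]((x))$. So
\eqref{fl:FG} says that $G_{a,b}[z,w]=F_{J(z)a,J(w)b}[z^{-1},w^{-1}]$.
Replace $b$ by $J(w)^{-1}b$ and put $w=v^{-1}$. We get two expressions for
one function:
$$
H(z,v)=F_{J(z)a,\,b}[z^{-1},v]=G_{a,\,\tilde J(v)b}[z,v^{-1}].
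$$
For large $M$, the first shows that $(1-zv)^MH\in V[z^{\pm1},v]$, and the
second that $(1-zv)^MH\in V[z,v^{\pm1}]$. Therefore
$(1-zv)^MH\in V[z,v]$. It follows that
$$
H(z,0)=f\big(Y(J(z)a,z^{-1})b\big)\quad\text{and}\quad
H(0,v)=g\big(Y(\tilde J(v)b,v^{-1})a\big)
$$
are polynomials with constant term $H(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Given an invariant form, let $f=\form\1\cdot$. Then
$f(a(m)^*b)=\form{a(m)\1}b$. Taking $m\ge0$ we see that $f(K)=0$, and
taking $m=-1$ we see that the form is $\form\cdot\cdot_f$.

Conversely, let $f(K)=0$. We have $\form\1b_f=f(b)$, since $J(z)\1=\1$.
Take $S$ as in Lemma~\ref{lem:S} and put $P(z,w)=f(S(z,w))$. Apply
Lemma~\ref{lem:two} to the two expressions for $S$. The first shows that
$P$ has no negative powers of $z$, and the second that it has no negative
powers of $w$. Hence $P$ is a polynomial. By the second expression,
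$$
P(z,0)=z^N\form b{Y^*(a,z)c}_f.
$$
On the other hand, Lemma~\ref{lem:S} and \eqref{fl:J} give
$P(w+x,w)=x^Nf\big(Y^*(Y(a,x)b,w)c\big)$, whence
$$
P(x,0)=x^N\form{Y(a,x)b}c_f.
$$
Comparing the two formulas, we see that the form is invariant.

(b) By Lemma~\ref{lem:one}, the map $g$ vanishes on the submodule $K$
formed with $\tilde J$. By (a) it defines a form invariant with respect to
$\tilde J$. The equality of constant terms in Lemma~\ref{lem:two} says that
this form is the transpose of $\form\cdot\cdot_f$.

(c) Apply (b) to the projection $f:A\to Q(A)$. This gives
$\sigma K\subseteq K$, and transposing twice gives $\sigma^2=\mathrm{id}$
on $Q(A)$. The rest follows from (a) and (b).
\end{proof}

\begin{Rem}
The formula $f(a(-1)^*b)$ is the one used in \cite{sch,ro}. Geometrically,
an inversion glues two copies of $A$ into a chiral algebra \cite{bd} on
$\mathbb P^1$, and invariant forms are its two-point conformal blocks.
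Their reduction to one-point blocks is the familiar propagation of vacua
\cite{fb}. Lemma~\ref{lem:two} computes the one-point blocks. Its Step 1 is
an elementary case of the Grothendieck--Lefschetz principle that formal
sections along an ample divisor are algebraic, the divisor being the
diagonal of $\mathbb P^1\times\mathbb P^1$.
\end{Rem}

\begin{Rem}
The theorem holds for vertex superalgebras with an even inversion, if the
sign $(-1)^{|a||b|}$ is inserted in Definition~\ref{dfn:form} and in the
definition of the transpose. In the proof this sign enters the second
expression for $S$ and the equality $G_{a,b}[z,w]=G_{b,a}[w,z]$, and
nothing else changes. Also, $J\theta$ is an inversion for any automorphism
$\theta$ of $A$. For $\kk=\mathbb R$ and an antilinear $\theta$ this covers
invariant sesquilinear forms, which are studied in \cite{kmp}.
\end{Rem}

\section{Forms and the action of $sl_2$}\label{sec:sl2}
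\subsection{The integrable quotient}
In this subsection $A$ has an $sl_2$-structure and $J=J_0$. An
\emph{$sl_2$-submodule} is a graded submodule stable under all $D^{(n)}$
and $D^{*(n)}$. The quotient by such a submodule is \emph{integrable} if
$e^{zD}a$ is a polynomial for each of its elements $a$. An invariant form
is called \emph{$sl_2$-invariant} if for all $n\ge1$
\begin{align}
\form{D^{(n)}a}b&=\form a{D^{*(n)}b},\label{fl:left}\\
\form{D^{*(n)}a}b&=\form a{D^{(n)}b}.\label{fl:right}
\end{align}

\begin{Thm}\label{thm:sl2}
Let $A$ be a vertex algebra with an $sl_2$-structure over a commutative
ring.
\begin{enumerate}
\item $Q(A)$ is the largest integrable quotient of $A$. On it
$\sigma=e^{D^*}e^De^{D^*}(-1)^\delta$, and $\sigma Q(A)_d=Q(A)_{-d}$.
\item The invariant forms satisfying \eqref{fl:left} correspond to the
linear maps $$f:A\Big/\sum_{n\ge1}D^{*(n)}A\to V.$$
\item For a form as in \textup{(b)} the following are equivalent: it is
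symmetric; it satisfies \eqref{fl:right}; $f(A_d)=0$ for all $d\ne0$. In
particular, the $sl_2$-invariant forms are symmetric and correspond to the
linear maps $A_0\big/\sum_{n\ge1}D^{*(n)}A_n\to V$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $P_a(z)=Y^*(a,z)\1=e^{D/z}J_0(z)a$. By \eqref{fl:shift},
\begin{equation}\label{fl:P}
e^{tD^*}P_a(z)=P_a(z-t).
\end{equation}
We shall use the following observation twice.

\smallskip
$(*)$ \emph{If $h$ is a linear map on $A$ such that $h(e^{tD^*}P_a(z))$ has
bounded degree in $t$ for each $a$, then $h(K)=0$.}
\smallskip

\noindent
Indeed, let $c$ be the coefficient of $z^{-r}$ in $h(P_a(z))$, where $r>0$.
Then $c\,(z-t)^{-r}$ is the component of total degree $-r$ of
$h(P_a(z-t))$, so it is a polynomial in $t$. Multiplying by $(z-t)^r$ and
setting $t=z$ gives $c=0$.

(a) For $a\in A_d$ the element $a(m)^*\1$ has degree $m+1-d$. So $K$ is
graded and $\sigma$ reverses degrees. Comparing the negative powers of $z$
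in \eqref{fl:P}, we see that $K$ is stable under all $D^{*(n)}$. Modulo $K$
the series $P_a$ is a polynomial with constant term $\sigma a$. Hence
Lemma~\ref{lem:one} and \eqref{fl:P} give
\begin{equation}\label{fl:weyl}
\sigma e^{zD}a\equiv P_a(z)\equiv e^{-zD^*}\sigma a\pmod K.
\end{equation}
Since $\sigma$ is bijective on $Q(A)$, it follows that $K$ is stable under
all $D^{(n)}$. The quotient $Q(A)$ is integrable by Lemma~\ref{lem:one},
and \eqref{fl:weyl} at $z=1$ gives the formula for $\sigma$. If $h$ is the
projection onto any integrable quotient, then $h(P_a(z))$ is a Laurent
polynomial. So $e^{tD^*}h(P_a(z))$ has bounded degree in $t$, and $h(K)=0$
by $(*)$.

(b) Setting $a=\1$ in \eqref{fl:left} gives $fe^{tD^*}=f$. Conversely, if
$fe^{tD^*}=f$, then $f(K)=0$ by $(*)$. By \eqref{fl:shift} we have
$f(Y^*(a,z)e^{tD^*}b)=f(Y^*(a,z+t)b)$, and at $z=0$ this becomes
$$
\form a{e^{tD^*}b}_f=f\big(Y^*(a,t)b\big)=\form{e^{tD}a}b_f.
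$$

(c) Let $fe^{tD^*}=f$ and $g=f\sigma$. By \eqref{fl:weyl},
\begin{equation}\label{fl:const}
g(e^{zD}a)=f(P_a(z))=g(a).
\end{equation}
Symmetry and \eqref{fl:left} imply \eqref{fl:right}. If \eqref{fl:right}
holds, then $fe^{zD}=f$, and so $f(P_a(z))=(-z^{-2})^df(a)$ for $a\in A_d$.
By \eqref{fl:const} we get $f(A_d)=0$ for $d\ne0$. Finally, suppose that
$f$, and hence $g$, vanishes on $A_d$ for $d\ne0$. For $a\in A_0$,
Lemma~\ref{lem:one} and \eqref{fl:const} give
$$
f(a)=f(e^{zD}a)=g\big(e^{D/z}e^{zD^*}a\big)=g\big(e^{zD^*}a\big)=g(a).
$$
Thus $f=f\sigma$ and the form is symmetric.
\end{proof}

\begin{Rem}
Part (c) contains the theorem of \cite[\S3]{ro} and
\cite[Theorem 4.10]{lm}. The definition in \cite{ro} lists only
\eqref{fl:left}, but \eqref{fl:right} is used there as well, to show that
the $A_d$ are orthogonal. It cannot be left out; see \S\ref{sec:small}.
\end{Rem}

\begin{Cor}\label{cor:sym}
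All invariant forms on $A$, with values in all $V$, are symmetric if and
only if $Q(A)=Q(A)_0$, and then they are all $sl_2$-invariant. This is the
case if $A_d=0$ for $d<0$. It is also the case if the grading is bounded
from below and $A$ has no graded left ideals other than $0$ and $A$.
\end{Cor}

\begin{proof}
If $\sigma=\mathrm{id}$ on $Q(A)$, then $Q(A)=Q(A)_0$, because $\sigma$
reverses degrees. If $Q(A)=Q(A)_0$, then the $D^{*(n)}$ with $n\ge1$ act on
$Q(A)$ by zero, and Theorem~\ref{thm:sl2}(c) applies to every $f$.

For the remaining statements it is enough to show that $Q(A)_j=0$ for
$j<0$. In the first case this is clear. In the second, let $f$ be the
projection onto $Q(A)_j$. Then $\form{A_d}{A_e}_f=0$ unless $e=d+j$. So the
left radical is a graded left ideal containing the lowest component of $A$.
Hence it equals $A$, and $f=0$.
\end{proof}

For non-negatively graded algebras over $\C$ the symmetry was noted in
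\cite{crtt}, and in the quasi-conformal case the one-point blocks are
computed in \cite{zeng}.

\begin{Cor}\label{cor:char0}
Let $\kk$ be a field of characteristic $0$, and let $W_d$ be the
irreducible $sl_2$-module of dimension $2d+1$. Then
$$
Q(A)\cong\bigoplus_{d\ge0}\,(A_d/D^*A_{d+1})\otimes W_d.
$$
If $D^*A_{d+1}=A_d$ for all $d>0$, then every invariant form is symmetric.
Otherwise $A$ has a non-zero skew-symmetric invariant form.
\end{Cor}

\begin{proof}
The module $Q=Q(A)$ is integrable and $\Z$-graded, so it is a direct sum of
copies of the $W_d$. The multiplicity space of $W_d$ is $Q_d/D^*Q_{d+1}$.
It equals $A_d/D^*A_{d+1}$, because $K\subseteq D^*A$ by
Theorem~\ref{thm:sl2}(b). If only $W_0$ occurs, apply
Corollary~\ref{cor:sym}. Otherwise take a functional $h\ne0$ on $Q$
supported in degree $1$, and let $f=h-h\sigma$.
\end{proof}

\subsection{Recovering the action from the form}
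Now we no longer assume that an $sl_2$-structure is given. The next theorem
should be compared with \cite[\S5]{cklw}, where unitarity is derived from
the locality of adjoint fields, the action of $sl_2$ being given in
advance.

\begin{Thm}\label{thm:conv}
Let $A$ be a graded vertex algebra over a commutative ring, with a
non-degenerate $V$-valued bilinear form such that
\begin{enumerate}
\item $\form{A_i}{A_j}=0$ for $i\ne j$, and $\form{D^{(n)}A}\1=0$ for
$n\ge1$;
\item the form admits adjoints, and for $a\in A_d$ the coefficients of
$a'(z)$ and $a''(z)$ lie in $\bigoplus_{i\le d}A_i$.
\end{enumerate}
Then there is a unique pair, consisting of an $sl_2$-structure and a graded
automorphism $\theta$ of $A$, for which the form $\form{\theta^{-1}a}b$ is
$sl_2$-invariant. Conversely, if such a pair exists, then \textup{(a)} and
\textup{(b)} hold.
\end{Thm}

\begin{proof}
Suppose that such a pair exists. Then (a) follows from
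Theorem~\ref{thm:sl2}. The form is invariant with respect to $J_0\theta$,
and its transpose with respect to $\theta^{-1}J_0$, which gives (b). The
pair is unique, since $D^{*(n)}$ is the adjoint of $D^{(n)}$ and the
inversion is determined by the form. We prove existence in three steps.

\emph{Step 1.} Let $J$ be the inversion from
Proposition~\ref{prop:forced}, and let $\tau=J(1)$. By (b), neither $\tau$
nor $\tau^{-1}=\tilde J(1)$ raises degrees. Take adjoints in
$c^\delta Y(a,z)c^{-\delta}=Y(c^\delta a,cz)$, where $c$ is an
indeterminate. By (a) and \eqref{fl:inj} we get
$J(cz)=c^{-\delta}J(z)c^{-\delta}$. Therefore
$J(z)=z^{-\delta}\tau z^{-\delta}$.

By \eqref{fl:D} and (a),
$$
\form{e^{tD}b}{Y^*(a,z)\1}=\form{Y(a,z)e^{tD}b}\1
=\form{Y(a,z-t)b}\1=\form b{Y^*(a,z-t)\1}.
$$
The coefficients of the series $Y^*(a,z)\1$ span $A$, because $J$ is
invertible. Hence each $D^{(n)}$ has an adjoint $D^{*(n)}$ as in
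\eqref{fl:left}. It is unique and has degree $-n$. Taking adjoints, we see
that $e^{tD^*}=\sum t^nD^{*(n)}$ satisfies the group law, fixes $\1$, and
satisfies \eqref{fl:shift}.

\emph{Step 2.} Put $x=z^{-1}$ and $s=1-tx$. Then \eqref{fl:shift} becomes
$$
e^{tD^*}Y(b,x)e^{-tD^*}=Y(Rb,x/s),\qquad
R=J(z-t)J(z)^{-1}=(sz)^{-\delta}\,\tau s^{-\delta}\tau^{-1}z^\delta.
$$
Let $b\in A_d$. Since $\tau^{\pm1}$ do not raise degrees, we can write
$$
\tau s^{-\delta}\tau^{-1}b=s^{-d}\sum_{j\ge0}p_j(s),\qquad
Rb=\sum_{j\ge0}s^{j-2d}x^{-j}p_j(s),
$$
where the sums are finite and $p_j\in A_{d-j}[s]$ has degree at most $j$ in
$s$. Applying the conjugation formula to $\1$ we find
$Rb=e^{-(x/s)D}e^{tD^*}e^{xD}b$. This is a power series in $x$ and $t$,
equal to $e^{tD^*}b$ at $x=0$. So $p_j(1-tx)$ is divisible by $x^j$, and
the bound on its degree forces
$$
p_j(s)=(1-s)^jD^{*(j)}b.
$$
Consequently $e^{tD^*}b$ is a polynomial and $Rb=e^{tsD^*}s^{-2\delta}b$.
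This is \eqref{fl:mob}, so we have an $sl_2$-structure.

\emph{Step 3.} The formula for $p_j$ says that
$\tau s^{-\delta}\tau^{-1}=e^{(1-s)D^*}s^{-\delta}
=e^{D^*}s^{-\delta}e^{-D^*}$ identically in $s$. Hence the bijection
$\theta=(-1)^\delta e^{-D^*}\tau$ preserves degrees, and $J=J_0\theta$.
Comparing \eqref{fl:J} for $J$ and for $J_0$, we see that $\theta$ is an
automorphism. The form $\form{\theta^{-1}a}b$ is invariant with respect to
$J_0$, satisfies \eqref{fl:left}, and makes the $A_d$ orthogonal. It is
$sl_2$-invariant by Theorem~\ref{thm:sl2}(c).
\end{proof}

If instead the action of $sl_2$ is given, then the form produces the
grading.

\begin{Prop}\label{prop:nil}
Let $A$ be a vertex algebra over a field of characteristic $0$, with
operators $\delta,D^*$ satisfying $[\delta,D^*]=-D^*$ and \eqref{fl:inf}.
Suppose that $A$ has a non-degenerate form which admits adjoints and
satisfies $\form{Da}b=\form a{D^*b}$. Then $D^*$ is locally nilpotent, and
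$\delta$ is diagonalizable with eigenvalues in $\frac12\Z$.
\end{Prop}

\begin{proof}
Let $J$ be the inversion from Proposition~\ref{prop:forced}. The adjoint of
the identity $[D,Y(a,z)]=\partial_zY(a,z)$ is
$[D^*,Y^*(a,z)]=-\partial_zY^*(a,z)$. By \eqref{fl:inf} and \eqref{fl:inj}
this means that
$$
\partial_zJ(z)=-(D^*+2z^{-1}\delta)J(z).
$$
For $J(z)a=\sum z^na_n$ we get $D^*a_{n-1}=-(n+2\delta)a_n$. The space of
vectors killed by a power of $D^*$ is stable under $\delta$, so by
descending induction it contains all $a_n$. As $a$ varies, these elements
span $A$. Thus $D^*$ is locally nilpotent. Now $C(z)=e^{-zD^*}J(z)$ is an
automorphism of $A[z^{\pm1}]$ with $z\partial_zC=-2\delta C$. So $\delta$
acts by $-n/2$ on the coefficient of $z^n$ in $C(z)a$, and these
coefficients span $A$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Two commutative algebras}\label{sec:small}
Let $\kk$ be a field of characteristic 0. A commutative algebra on which
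$sl_2$ acts by derivations is a vertex algebra with $Y(a,z)b=(e^{zD}a)b$,
and \eqref{fl:inf} holds.

Take $A=\kk\1\oplus W_1$ with $W_1^2=0$. Then $Q(A)=A$, so the space of
$\kk$-valued invariant forms has dimension 4, while $A_0/D^*A_1$ has
dimension 1. A non-zero functional supported on $A_1$ gives a form which
satisfies \eqref{fl:left} and is not symmetric. Note that $A$ is generated
by an element killed by $D^*$, and yet $A_1\ne D^*A_2$. So the remark at
the end of \cite[\S1.2]{ro} needs an extra hypothesis.

Now take $A=\kk[t]$ with $\deg t=-1$, \ $D=\partial_t$ and
$D^*=t^2\partial_t$. Here $D^*$ is not locally nilpotent. We have
$A_0/D^*A_1=\kk\1$, but \eqref{fl:left} forces
$\form\1\1=\form{Dt}\1=\form t{D^*\1}=0$. Thus the description of forms by
$A_0/D^*A_1$ is false without local nilpotence, however the adjoint fields
are defined. Theorem~\ref{thm:main} still applies to $A$. For the inversion
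$J(z)p(t)=p(t+z-z^{-1})$ it gives $Q(A)=A$ and $\form pq_f=f(pq)$.

\subsection{Jet algebras}\label{sec:jets}
Inversions need not be related to any grading. Let
$A=\kk[D^{(n)}u_i\mid n\ge0]$ be the free commutative vertex algebra on
$u=(u_1,\dots,u_r)$. Let $\phi(z,u)$ be any polynomial automorphism of
affine $r$-space over $\kk[z^{\pm1}]$. Define an algebra homomorphism
$J(w)$ by
$$
J(w)e^{xD}u=\phi\big(w+x,e^{yD}u\big).
$$
The identity $J(w)e^{xD}=e^{yD}J(w+x)$ holds on the generators
$D^{(n)}u_i$. Both sides are multiplicative, so \eqref{fl:J} follows. The
same construction for $\phi(z^{-1},\cdot)^{-1}$ gives $\tilde J$, so $J$ is
an inversion. By Lemma~\ref{lem:two}, $K$ is an ideal of the commutative
algebra $A$. It is generated by the coefficients of the negative powers of
$z$ in $\phi(z,e^{D/z}u)$. Hence $Q(A)$ is the coordinate ring of the
scheme of sections of the bundle over $\mathbb P^1$ with transition
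function $\phi$.

\subsection{A simple algebra with a skew-symmetric form}\label{sec:skew}
The following shows that the lower bound in Corollary~\ref{cor:sym} is
essential.

\begin{Thm}
There is a vertex algebra over $\C$ with an $sl_2$-structure which has no
left ideals other than $0$ and itself, and which carries a non-degenerate
skew-symmetric form invariant with respect to $J_0$.
\end{Thm}

\begin{proof}
\emph{Step 1.} Let
$\tilde R=\C[t,q_1,q_2,q_1',q_2']/(q_1q_2'-q_2q_1'-1)$, with the derivation
$\xi$ given by $\xi t=1$, \ $\xi q_i=q_i'$, \ $\xi q_i'=t^3q_i$. The group
$SL_2$ acts through the index $i$ and commutes with $\xi$. Let $R$ be the
subalgebra fixed by $-1\in SL_2$. It carries a rational action of $PGL_2$.

If $P\in\C[t]$ has odd degree, then the equation $q''=Pq$ has differential
Galois group $SL_2$ over $\C(t)$ \cite[\S2]{kov}. The quotient of
$\C(t)\otimes_{\C[t]}\tilde R$ by a maximal $\xi$-stable ideal is a
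Picard--Vessiot ring for $q''=t^3q$. Its Krull dimension equals that of the
Galois group \cite[Chapter 1]{ps}, which is 3. Since
$\C(t)\otimes_{\C[t]}\tilde R$ is a domain of dimension 3, this maximal
ideal is zero. So a non-zero $\xi$-stable ideal of $\tilde R$ contains a
non-zero polynomial in $t$, and hence contains 1. For an ideal $I$ of $R$
we have $I\tilde R\cap R=I$. Therefore $R$ has no $\xi$-stable ideals other
than $0$ and $R$.

Next, $q_1^2\notin\xi R$. Otherwise, by complete reducibility, $q_1^2$
would be the image of a highest weight vector
$\alpha q_1^2+\beta q_1q_1'+\rho\,q_1'^{\,2}$ with
$\alpha,\beta,\rho\in\C[t]$. This means that
$$
\alpha'+t^3\beta=1,\qquad 2\alpha+\beta'+2t^3\rho=0,\qquad\beta+\rho'=0,
$$
whence $\frac12\rho'''-2t^3\rho'-3t^2\rho=1$. But for $\rho\ne0$ the left
side has degree $\deg\rho+2$. We conclude that $W_1$ is a direct summand of
$R/\xi R$.

\emph{Step 2.} We build from $R$ a variant of the half-lattice vertex
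algebra of \cite{bdt}. On $B=R\otimes\C[p_{-n},u_{-n}\mid n\ge1]$ consider
the Heisenberg operators $p_n,u_n$ with
$$
[p_m,u_n]=m\,\delta_{m+n,0},\quad [p_m,p_n]=[u_m,u_n]=0,\quad
p_0=\xi,\quad u_0=0,
$$
and $p_nR=u_nR=0$ for $n>0$. Put $p(z)=\sum p_nz^{-n-1}$, \
$u(z)=\sum u_nz^{-n-1}$, and for $r\in R$ put
$$
r(z)=\sum_{j\ge0}\frac{\xi^jr}{j!}\,\gamma(z)^j,\qquad
\gamma(z)=\sum_{n\ne0}\frac{u_{-n}}n\,z^n.
$$
This is a field, because the $u_n$ commute and each vector is killed by all
long enough products of the $u_n$ with $n>0$. The fields $r(z)$ and $u(z)$
commute with each other, and $[p_m,r(z)]=z^m(\xi r)(z)$. So all our fields
are mutually local. Let $\sum L_nz^{-n-2}={:}p(z)u(z){:}$. Then
$L_{-1}1=0$ and $[L_{-1},r(z)]=u(z)(\xi r)(z)=\partial_zr(z)$. Also
$r(z)1\in r+zB[[z]]$. By the existence theorem \cite[Theorem 4.5]{kac}, $B$
is a vertex algebra. It has the Virasoro element $p_{-1}u_{-1}1$ and is
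non-negatively graded, with $B_0=R$ and $L_1B_1=\xi R$.

A left ideal of $B$ is stable under the Heisenberg operators, so it has the
form $I\otimes\C[p_{-n},u_{-n}]$ with $\xi I\subseteq I\subseteq R$. Since
$r(z)r_1\in rr_1+zB[[z]]$ for $r,r_1\in R$, the space $I$ is an ideal of
$R$. By Step 1 the left ideal is $0$ or $B$.

\emph{Step 3.} The group $PGL_2$ acts on $B$ by automorphisms commuting
with all $L_n$. Let $E,H,E^*$ be a basis of its Lie algebra with
$[E^*,E]=2H$, \ $[H,E]=E$ and $[H,E^*]=-E^*$. These act by derivations of
$B$. The operators $E$ and $E^*$ are locally nilpotent, and $H$ is
diagonalizable with integer eigenvalues. Let $A$ be the space $B$ with
$$
Y_A(a,z)=Y(e^{zE}a,z),\qquad D=L_{-1}+E,\quad\delta=L_0+H,\quad
D^*=L_1+E^*.
$$
The new fields are mutually local, $Y_A(a,z)\1=e^{zD}a$, and
$[D,Y_A(a,z)]=\partial_zY_A(a,z)$. So $A$ is a vertex algebra. The
identities
$$
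e^{-zE}He^{zE}=H+zE,\qquad e^{-zE}E^*e^{zE}=E^*+2zH+z^2E
$$
show that $\delta$ defines a grading of $A$ and that \eqref{fl:inf} holds.
As $D^*$ is locally nilpotent, $A$ has an $sl_2$-structure. The
coefficients of the fields of $A$ and of $B$ span the same space of
operators, so $A$ and $B$ have the same left ideals.

The projection $B\to B_0/L_1B_1=R/\xi R$ kills the images of $L_{-1}$,
$L_0$ and $L_1$. Hence it intertwines $D,\delta,D^*$ with $E,H,E^*$. By
Step 1 and Theorem~\ref{thm:sl2}(a), the module $W_1$ occurs in $Q(A)$. So
$A$ has a non-zero skew-symmetric invariant form by
Corollary~\ref{cor:char0}. Its radical is a proper left ideal, and is
therefore zero.
\end{proof}

\end{document}
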